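\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{op}{Open Problem}

\newcommand{\torus}{\mathbb{T}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\rel}{\mathbb{R}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\TO}{\mathcal{T}_O}
\newcommand{\TSA}{\mathcal{T}_{\mathit{SA}}}
\newcommand{\TSAQ}{\mathcal{T}_{\mathit{SA}(\mathbb{Q})}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Undecidable Monadic Theories of\\ Morphic and Toric Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Does the MSO theory of $\langle\nat;<\rangle$ stay decidable when a morphic predicate and a toric predicate are added at the same time? We answer this question of Berth\'e et al.\ in the negative, already for the Fibonacci word. For each real algebraic number $\theta$ with a second real conjugate, we construct one morphic set whose combination with any aperiodic interval coding of the rotation by $\theta$ has an undecidable MSO theory. We also construct a single predicate with a decidable MSO theory whose combination with \emph{every} aperiodic toric word with open or semialgebraic target sets, in any dimension, has an undecidable first-order theory. In contrast, a uniformly recurrent morphic word can be combined with any number of semialgebraic toric words given by algebraic data.
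\end{abstract}

\end{frontmatter}

\section{Introduction}

B\"uchi \cite{buchi} showed that the monadic second-order (MSO) theory of $\langle\nat;<\rangle$ is decidable, and Elgot and Rabin \cite{elgot-rabin} began the search for unary predicates that can be added without losing decidability. For a single predicate there are two broad answers. Sem\"enov \cite{semenov} handled the effectively almost-periodic words, and Carton and Thomas \cite{carton-thomas} the morphic words. Neither theorem applies to two predicates at once. Indeed, by writing information about Turing machines into them, Sem\"enov built two effectively almost-periodic words whose joint theory is undecidable.

Berth\'e, Karimov, Nieuwveld, Ouaknine, Vahanwala, and Worrell \cite{toric} found a setting in which several predicates do coexist. Their \emph{toric words} are codings of rotations of a torus. Under suitable effectiveness assumptions, any finite number of them have a decidable joint theory. Toric words underlie the decidability of the MSO theory of $\langle\nat;<,2^\nat,3^\nat\rangle$ \cite{arith}, and the method has since been extended to noisy codings \cite{vahanwala}. In \cite[Section 5.3]{toric} it is asked whether the morphic and toric settings can be joined: is the MSO theory of $\langle\nat;<,P_1,P_2\rangle$ decidable when $P_1$ is morphic and $P_2$ is toric?

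The question has content only if the toric word hides no information. The morphic set $2^\nat$ can read the binary digits of a rotation number, and one can design a computable number whose digits have an undecidable theory. Our negative results use no such design: the rotation is given to us in advance. We prove the following, where \emph{aperiodic} means not ultimately periodic.

\begin{enumerate}
\item[(a)] Let $\theta$ be a real algebraic number with a real conjugate other than itself, for example any quadratic irrational. There is a morphic set whose joint MSO theory with any aperiodic interval coding of the rotation by $\theta$ is undecidable (Theorem~\ref{thm:morphic}). This applies to all Sturmian words of slope $\theta$, whatever their intercept.
\item[(b)] There is one predicate with a decidable MSO theory whose joint first-order theory with any aperiodic toric word is undecidable, provided the target sets are open or semialgebraic (Theorem~\ref{thm:universal}). The rotation and the dimension are arbitrary.
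\item[(c)] A uniformly recurrent morphic word, such as the Thue--Morse or Tribonacci word, has a decidable joint MSO theory with any number of semialgebraic toric words given by algebraic data (Theorem~\ref{thm:recurrent}).
\end{enumerate}

The idea behind (a) is to store a queue in the position of a point on the circle. We use integers $u_j$ that grow rapidly, while $u_j\theta$ tends to $0$ modulo~$1$. The morphic set contains sums in which the $j$th summand subtracts a multiple of $u_j$ and adds multiples of $u_{Kj},\ldots,u_{Kj+K-1}$, for a constant $K$. On the circle, such a summand removes a digit at a coarse scale and writes digits at much finer scales. The set tries every possible digit at every step, and an automaton cannot tell which choices were right. It can, however, \emph{count} the sums that fall on one side of an endpoint of a target interval. The digits of this count turn out to be the run of a queue machine.

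The integers $u_j$ go back to Pisot \cite{pisot}, and sequences that write their own continuation at a constant rate to Post's tag systems and Cobham \cite{cobham}. Computations were encoded in self-affine sets by Dube \cite{dube} and by Jolivet and Kari \cite{jolivet-kari}. Diophantine approximation was used to simulate machines by Hieronymi and Schulz \cite{hieronymi-schulz} and by Karimov, Nieuwveld, and Ouaknine \cite{rich}. Their structures contain addition or a unary function, whereas ours contain only the order and unary predicates.

One case remains open. If a rotation $e^{2\pi\im\theta}$ of infinite order is itself algebraic, then $\theta$ is transcendental and (a) does not apply. Results (b) and (c) both cover such rotations, but we do not settle their combination with an arbitrary morphic word. We return to this at the end of Section~\ref{sec:recurrent}.

\section{Mathematical background}

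We follow the notation of \cite{toric}. A predicate is a map from $\nat$ to a finite alphabet, and $P_\alpha$ is the predicate $n\mapsto\alpha(n)$ of an infinite word $\alpha$. We write $\alpha[n,m)$ for $\alpha(n)\cdots\alpha(m-1)$, and $\alpha\times\beta$ for the word $n\mapsto(\alpha(n),\beta(n))$. Changing or removing a finite prefix does not affect decidability of the MSO theory of a word. The distance from $x\in\rel$ to the nearest integer is $\Vert x\Vert$.

Let $\torus$ be the unit circle in $\mathbb{C}$. A word $\alpha$ is \emph{toric} of dimension $d$ if there are $\Gamma\in\torus^d$ and pairwise disjoint \emph{target sets} $S_a\subseteq\torus^d$, each with finitely many connected components, such that $\alpha(n)=a$ if and only if $\Gamma^n\in S_a$. If $d=1$ and $\Gamma=e^{2\pi\im\theta}$, we call $\theta$ a \emph{rotation number} of $\alpha$. The classes $\TO$ and $\TSA$ consist of the toric words with open and with semialgebraic target sets, respectively. In the class $\TSAQ$, the entries of $\Gamma$ are algebraic and the target sets are semialgebraic over $\rat$.

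We use three facts from \cite[Section 5]{toric}.
\begin{itemize}
\item The closure $\torus_\Gamma$ of $\{\Gamma^n : n\in\nat\}$ is a subgroup of $\torus^d$ that is semialgebraic over $\rat$.
\item Each of the three classes is closed under products.
\item Every word in $\TSA$ has a suffix in $\TO$. For a word in $\TSAQ$, this suffix can be generated by an algebraic $\Gamma$ and target sets that are both open and semialgebraic over $\rat$.
\end{itemize}

A word is \emph{morphic} if it is a letter-to-letter image of the limit of $\tau^n(a)$, where $\tau$ is a non-erasing morphism and $\tau(a)$ begins with $a$. By a theorem of Cobham, the same infinite words are obtained if both $\tau$ and the outer map are allowed to be arbitrary morphisms \cite[Chapter 7]{allouche-shallit}. A set is morphic if its characteristic word is. Carton and Thomas \cite{carton-thomas} proved that morphic words have decidable MSO theories, by means of the following criterion. If $\alpha=U_1U_2\cdots$ and, given a morphism $\mu$ into a finite monoid, one can compute a preperiod and a period of the sequence $(\mu(U_n))_n$ together with its terms, then the MSO theory of $\alpha$ is decidable. Such a word is called \emph{effectively profinitely ultimately periodic}.

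A word is \emph{uniformly recurrent} if each of its factors occurs with bounded gaps. If such a word is computable and its set of factors is decidable, then a bound on the gaps of a factor $w$ can be found by searching for a length at which all factors contain $w$. The word is then effectively almost-periodic, and its MSO theory is decidable by Sem\"enov's theorem \cite{semenov}.

Finally, we need Soittola's theorem \cite{soittola}; see also \cite[Chapter 8]{berstel-reutenauer}. Let $(e_n)_{n\ge1}$ be a linear recurrence sequence (LRS) of non-negative integers whose minimal polynomial has exactly one root of maximal modulus. Then $e_n=x^\top A^{n-1}y$ for some matrix $A$ and vectors $x,y$ with entries in $\nat$.

\section{Morphic words}

This section proves our main result.

\begin{theorem}\label{thm:morphic}
Let $\theta$ be a real algebraic number that has a real conjugate different from $\theta$. There is a morphic word $\beta\in\{0,1\}^\omega$ such that, for every aperiodic toric word $\alpha$ of dimension one with rotation number $\theta$, the MSO theory of $\langle\nat;<,P_\alpha,P_\beta\rangle$ is undecidable.
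\end{theorem}

The hypothesis holds for all totally real irrationals and for all real algebraic numbers of even degree. Throughout the section we identify $\torus$ with $\rel/\intg$, so that $\alpha(n)$ is determined by $n\theta$. Let $\sigma_0$ be a real embedding of $\rat(\theta)$ other than the identity. Replacing $\theta$ by $-\theta$ and reflecting the target sets if necessary, we assume that $\theta>\sigma_0(\theta)$.

\subsection{Queue machines}

A \emph{queue machine} has a finite set of states, a finite alphabet $\Delta$, and a transition function $\delta$. If the machine is in state $q$ with queue $aw$, and $\delta(q,a)=(q',v)$, then it moves to state $q'$ with queue $wv$. It is stuck if the queue is empty. Queue machines simulate Turing machines \cite{minsky,shepherdson-sturgis}. We therefore fix a machine with a state $q_*$, distinct from the initial state, for which the following is undecidable: given $w\in\Delta^*$, does the machine started on $w$ reach $q_*$?

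We name the states $0,\ldots,t-1$, with $0$ initial, and take $\Delta=\{2,\ldots,s-2\}$. The letters $0$, $1$ and $s-1$ are \emph{fillers}. We extend $\delta$ so that reading a filler keeps the state and appends nothing. Let $\ell\ge1$ bound the lengths of the appended words, and put
\[
b=st,\qquad K=\ell+b-1.
\]
A \emph{digit} is an integer $0\le d<b$. Write $d=sq+a$ with $0\le a<s$, and let $\delta(q,a)=(q',v)$. We define
\[
g(d)=sq',\qquad f_0(d)f_1(d)\cdots f_{K-1}(d)=v\,0^{\ell-|v|}\,1^d\,0^{b-1-d}.
\]
Thus $g(0)$ and all $f_i(0)$ vanish, and $f_i(d)\le s-2$. The factor $1^d$ has no effect on the computation. It will keep different digits far apart in $\beta$.

Let $w\in\Delta^*$ and $n_0\ge\max(1,|w|)$. Put $q_{n_0}=0$ and $a_{n_0}\cdots a_{Kn_0-1}=w0\cdots0$. For $j\ge n_0$ and $0\le i<K$, define recursively
\begin{equation}\label{eq:run}
x_j=sq_j+a_j,\qquad sq_{j+1}=g(x_j),\qquad a_{Kj+i}=f_i(x_j).
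\end{equation}
Deleting the fillers from $a_j\cdots a_{Kj-1}$ gives the contents of a queue. Passing from $j$ to $j+1$ either discards a filler or performs one step of the machine, and every letter is eventually read. Hence
\begin{equation}\label{eq:halt}
\text{the machine reaches $q_*$ on $w$}\iff q_j=q_*\text{ for some }j\ge n_0.
\end{equation}
Note that $a_j\le s-2$ for all $j$.

We record these steps as polynomials in $X$. For $j\ge1$ and a digit $d$, let
\[
O_j(d)=-dX^j+g(d)X^{j+1}+\sum_{i=0}^{K-1}f_i(d)X^{Kj+i},
\]
and let $I=\sum_{k=n_0}^{Kn_0-1}a_kX^k$. For a tuple of digits $\mathbf d=(d_{n_0},\ldots,d_{n-1})$, put
\[
F_{\mathbf d}=I+\sum_{j=n_0}^{n-1}O_j(d_j).
\]

\begin{lemma}\label{lem:poly}
The polynomial $F_{\mathbf d}$ is divisible by $X^{n_0}$, and its coefficients have absolute value less than $b$. If $m$ is the least index with $d_m\ne x_m$, then the term of lowest degree in $F_{\mathbf d}$ is $(x_m-d_m)X^m$.
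\end{lemma}
\begin{proof}
Divisibility is clear. Each coefficient is the sum of at most one letter (from $I$ or from some $f_i$), at most one value of $g$, and at most one term $-d_j$. This gives the bound. By \eqref{eq:run} and induction on $m\ge n_0$,
\[
I+\sum_{j=n_0}^{m-1}O_j(x_j)=x_mX^m+\sum_{k=m+1}^{Km-1}a_kX^k.
\]
The polynomial $O_m(d_m)$ contributes $-d_m$ to the coefficient of $X^m$ and nothing in lower degrees. The polynomials $O_j(d_j)$ with $j>m$ are divisible by $X^{m+1}$.
\end{proof}

\subsection{Pisot sequences}

We will evaluate these polynomials in two ways, once on the integers and once on the circle.

\begin{lemma}\label{lem:pisot}
There are an integer LRS $(u_j)_{j\ge1}$ and real numbers $(\eps_j)_{j\ge1}$ such that, for all $j\ge1$,
\[
u_j\theta\equiv\eps_j\pmod 1,\qquad u_{j+1}\ge16b\,u_j>0,\qquad \eps_j\ge16b\,\eps_{j+1}>0.
\]
The LRS has one characteristic root $\lambda>1$, and all its other roots have modulus less than $1$.
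\end{lemma}
\begin{proof}
By Dirichlet's unit theorem, the vectors $(\log|\sigma(\xi)|)_\sigma$, where $\xi$ ranges over the units of $\rat(\theta)$ and $\sigma$ over the archimedean places other than the identity, form a lattice of full rank. This lattice meets every non-empty open cone. After squaring, we obtain a positive unit $\xi$ with $0<\sigma_0(\xi)<1$ and $|\sigma(\xi)|<\sigma_0(\xi)$ for all embeddings $\sigma\ne\mathrm{id},\sigma_0$. Since its norm is $\pm1$, we have $\xi>1$.

Choose an integer $c\ge1$ such that $c\theta$ is an algebraic integer. Then $\Tr(c\,\xi^k)$ and $\Tr(c\theta\xi^k)$ are integers. As $k\to\infty$, we have $\Tr(c\,\xi^k)\sim c\,\xi^k$ and
\[
\theta\Tr(c\,\xi^k)-\Tr(c\theta\xi^k)=c\sum_{\sigma\ne\mathrm{id}}(\theta-\sigma(\theta))\,\sigma(\xi)^k\sim c\,(\theta-\sigma_0(\theta))\,\sigma_0(\xi)^k.
\]
The last expression is positive. It suffices to take $\lambda$ to be a large power of $\xi$, and to set $u_j=\Tr(c\lambda^j)$ and $\eps_j=\theta u_j-\Tr(c\theta\lambda^j)$.
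\end{proof}

For an integer polynomial $F=\sum_{k\ge1}c_kX^k$, put $u(F)=\sum_k c_ku_k$ and $\eps(F)=\sum_k c_k\eps_k$. Then $u(F)\theta\equiv\eps(F)\pmod 1$. If all $|c_k|\le b$, summing a geometric series gives
\begin{equation}\label{eq:tails}
\begin{aligned}
|u(F)|&\le u_m/15&&\text{if }\deg F<m,\\
|\eps(F)|&\le\eps_m/15&&\text{if $X^{m+1}$ divides $F$}.
\end{aligned}
\end{equation}
So the size of $u(F)$ is governed by the highest term of $F$, and that of $\eps(F)$ by the lowest.

\subsection{The morphic word}

For $n\ge1$ and a digit $d$, let
\[
o_n(d)=u(O_n(d)),\qquad v_n=u_{Kn},\qquad D_n=\sum_{j=1}^{n-1}o_j(b-1).
\]
We have $o_n(0)=0$. The polynomial $\sum_{j<n}O_j(b-1)$ has degree less than $Kn$ and coefficients of absolute value at most $b$, so $|D_n|\le v_n/15$. For $d\le b-2$, the leading term of $O_n(d+1)-O_n(d)$ is $X^{Kn+\ell+d}$, and the other coefficients have absolute value at most $b$. Hence $o_n(d+1)-o_n(d)\ge14v_n/15$. Since $v_n\ge(16b)^2$, it follows that
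\[
e_{n,d}\coloneqq o_n(d+1)-o_n(d)-D_n-1\ge v_n/2.
\]
Starting from $C_1=1$ and $W_1=0$, define binary words by
\begin{align*}
C_{n+1}&=C_n\,0^{e_{n,0}}\,C_n\,0^{e_{n,1}}\cdots C_n\,0^{e_{n,b-2}}\,C_n,\\
B_n&=0\,11\,0^{v_n-2}\,C_n\,0^{v_n-D_n-1}\,111,\\
W_{n+1}&=W_n\,0^{v_n+1-|W_n|}\,W_n\,B_n.
\end{align*}
By induction $|C_n|=D_n+1$, so $|B_n|=2v_n+4$ and $|W_{n+1}|=|W_n|+3v_n+5$. Another induction gives $|W_n|\le v_n/2$. Thus every exponent in these three equations is at least $v_n/2$. Let $\beta$ be the limit of the words $W_n$.

\begin{lemma}\label{lem:morphic}
The word $\beta$ is morphic.
\end{lemma}
\begin{proof}
Call a sequence of words $(Y_n)_{n\ge1}$ an \emph{HD0L sequence} if $Y_n=\mu(\tau^{n-1}(y))$ for some morphisms $\mu,\tau$ and some word $y$. Constant sequences are HD0L. Taking disjoint alphabets shows that HD0L sequences are closed under termwise concatenation. They are also closed under recursions of the form
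\[
Z_{n+1}=Z_nY_n^{(1)}Z_nY_n^{(2)}\cdots Z_nY_n^{(k)}.
\]
Indeed, if $Y^{(i)}_n=\mu(\tau^{n-1}(y_i))$, add a letter $z$ with $\tau(z)=zy_1zy_2\cdots zy_k$ and $\mu(z)=Z_1$. Then $Z_n=\mu(\tau^{n-1}(z))$. As $\tau(z)$ begins with $z$, the limit of $Z_n$ is morphic whenever it is infinite.

It remains to show that $(0^{e_n})_n$ is HD0L for each exponent sequence $(e_n)_n$ used above. Each of these is an integer linear combination of constants, of sequences $u_{n+i}$ and $u_{Kn+i}$, and of partial sums of these. It is therefore an LRS whose characteristic roots are among $1$, the roots of $(u_j)_j$, and their $K$th powers. Since $e_n\ge v_n/2$, the number $\lambda^K$ is a root of its minimal polynomial, and it is the only one of maximal modulus. By Soittola's theorem, $e_n=x^\top A^{n-1}y$ with entries in $\nat$. Take a word with letter counts $x$, a morphism $\tau$ with incidence matrix $A$, and let $\mu$ send the $i$th letter to $0^{y_i}$.
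\end{proof}

The word $\beta$ is a concatenation of zeros and copies of the words $B_n$. We call a copy of $B_n$ a \emph{block of level $n$}. Its \emph{base} is the position $N$ at which its factor $C_n$ starts. Its \emph{left end} $N-v_n$ and \emph{right end} $N+v_n$ are the first positions of its runs $11$ and $111$. Its \emph{leaves} are the ones in $C_n$, all of which are isolated. Ends and leaves are thus first-order definable, and the right end of a block is the first right end after its left end.

The copies of $C_n$ in $C_{n+1}$ start at $o_n(0),\ldots,o_n(b-1)$. So if we number the leaves of a block from left to right, starting at $0$, then
\begin{equation}\label{eq:leaves}
\text{leaf number }\sum_{j=1}^{n-1}d_jb^{j-1}\text{ is at position }N+\sum_{j=1}^{n-1}o_j(d_j).
\end{equation}

\begin{lemma}\label{lem:dense}
For every $n\ge1$ and every non-empty open arc $J$, infinitely many blocks of level $n$ have a base $N$ with $N\theta\in J$.
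\end{lemma}
\begin{proof}
Let $N_n$ be the base of the block that ends $W_{n+1}$. The word $W_{k+1}$ contains copies of $W_k$ at positions $0$ and $v_k+1$. Hence, for every finite set $E$ of integers greater than $n$, there is a block of level $n$ with base $N=N_n+\sum_{k\in E}(v_k+1)$. We have
\[
N\theta\equiv(N_n+|E|)\theta+\sum_{k\in E}\eps_{Kk}\pmod 1.
\]
Since $\theta$ is irrational, we can fix $|E|\ge1$ so that $(N_n+|E|)\theta\in J$. Then $N\theta\in J$ whenever all elements of $E$ are large enough.
\end{proof}

\subsection{MSO undecidability}

Let $\alpha$ be as in Theorem~\ref{thm:morphic}, and let $Z$ be the finite set of endpoints of the components of its target sets. As the orbit of $\theta$ is dense, each arc of the complement of $Z$ lies in a single target set. Fix $0<\eta<1/2$ smaller than the distance between any two distinct points of $Z$. Each $z\in Z$ then has a \emph{left letter}, which codes the arc $(z-\eta,z)$, and a \emph{right letter}, which codes $(z,z+\eta)$.

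Only finitely many $k$ satisfy $k\theta\in Z$. Since $\alpha$ is aperiodic, the left and right letters therefore differ at some point of $Z$. Call a block \emph{late} if no position $k$ from its left end onwards satisfies $k\theta\in Z$. All but finitely many blocks are late.

Fix $n_*\ge1$ with $2b\,\eps_{n_*}<\eta$. Given $w\in\Delta^*$, let $n_0=\max(n_*,|w|)$, define $x_j$, $q_j$ and $I$ as before, and put $M=u(I)\in\nat$. Both $n_0$ and $M$ are computable from $w$.

A block is \emph{centred} if $\alpha$ has different letters at its two ends. A leaf is \emph{selected} if its number is divisible by $b^{n_0-1}$. The \emph{score} of a block is the number of its selected leaves $p$ for which $\alpha(p+M)$ equals the letter of $\alpha$ at the right end of the block.

\begin{lemma}\label{lem:score}
The score of a late centred block of level $n>n_0$ is
\[
\sum_{m=n_0}^{n-1}x_m\,b^{\,n-1-m}+e\qquad\text{for some }e\in\{0,1\}.
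\]
\end{lemma}
\begin{proof}
Let $N$ be the base. The ends of the block correspond to the points $N\theta-\eps_{Kn}$ and $N\theta+\eps_{Kn}$. These lie outside $Z$ and in different target sets, so some $z\in Z$ lies strictly between them. Write $N\theta\equiv z+r\pmod 1$ with $|r|<\eps_{Kn}$. Since $2\eps_{Kn}<\eta$, the left and right ends carry the left and right letters of $z$, respectively. In particular, these two letters differ.

By \eqref{eq:leaves}, the selected leaves are those with $d_1=\cdots=d_{n_0-1}=0$. They correspond to the tuples $\mathbf d=(d_{n_0},\ldots,d_{n-1})$. As $o_j(0)=0$, the leaf $p$ corresponding to $\mathbf d$ satisfies $p+M=N+u(F_{\mathbf d})$, and so
\[
(p+M)\theta\equiv z+r+\eps(F_{\mathbf d})\pmod 1.
\]
By Lemma~\ref{lem:poly} and \eqref{eq:tails}, we have $|r+\eps(F_{\mathbf d})|\le2b\,\eps_{n_0}<\eta$. This quantity is non-zero because the block is late. Hence $p$ contributes to the score exactly when $r+\eps(F_{\mathbf d})>0$.

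Suppose that $m\le n-1$ is the least index with $d_m\ne x_m$. Lemma~\ref{lem:poly} and \eqref{eq:tails} give
\[
\bigl|r+\eps(F_{\mathbf d})-(x_m-d_m)\eps_m\bigr|\le\frac{\eps_m}{16}+\frac{\eps_m}{15}<\eps_m.
\]
So $p$ contributes if and only if $d_m<x_m$. For a given $m$, there are $x_mb^{n-1-m}$ such tuples. The one remaining tuple $(x_{n_0},\ldots,x_{n-1})$ contributes $0$ or $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morphic}]
Call a block \emph{accepting} if it is centred and its score is congruent modulo $b$ to one of $sq_*,\ldots,sq_*+s-1$. MSO can count modulo a constant, and can refer to $\alpha(p+M)$ for a constant $M$. We can therefore compute from $w$ a sentence $\psi_w$ saying that infinitely many blocks are accepting.

A block of level at most $n_0$ has only one selected leaf. Its score is at most $1$, so it is not accepting, as $q_*\ne0$. Now consider a late centred block of level $n>n_0$. By Lemma~\ref{lem:score}, its score is congruent modulo $b$ to $sq_{n-1}+a_{n-1}+e$, where $0\le a_{n-1}+e\le s-1$. It is thus accepting if and only if $q_{n-1}=q_*$.

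If $\psi_w$ holds, then some late block is accepting, and the machine reaches $q_*$ by \eqref{eq:halt}. Conversely, suppose that $q_{n-1}=q_*$ for some $n>n_0$. Choose $z\in Z$ whose left and right letters differ. By Lemma~\ref{lem:dense}, infinitely many late blocks of level $n$ have a base $N$ with $\Vert N\theta-z\Vert<\eps_{Kn}$. All of them are centred, and hence accepting. So $\psi_w$ holds if and only if the machine reaches $q_*$ on $w$. Together with Lemma~\ref{lem:morphic}, this proves the theorem.
\end{proof}

The sentences $\psi_w$ need only first-order quantifiers and modular counting. The Fibonacci word is an aperiodic toric word with rotation number $(\sqrt5-1)/2$, so we obtain the following.

\begin{corollary}
Let $\alpha_F$ be the Fibonacci word. There is a morphic set $P\subseteq\nat$ such that the MSO theory of $\langle\nat;<,P,P_{\alpha_F}\rangle$ is undecidable.
\end{corollary}

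Both words in this corollary are morphic, so each has a decidable MSO theory on its own.

\section{Profinitely ultimately periodic words}

The preceding construction depends on the arithmetic of $\theta$. If we no longer require the second predicate to be morphic, one word works for all rotations at once.

\begin{theorem}\label{thm:universal}
There is a word $\kappa$ with a decidable MSO theory such that, for every aperiodic $\alpha\in\TO\cup\TSA$, the first-order theory of $\langle\nat;<,P_\alpha,P_\kappa\rangle$ is undecidable.
\end{theorem}

By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{matiyasevich}, there are non-zero polynomials $p,q\in\nat[x_0,\ldots,x_k]$ for which the set
\[
E=\{x_0\ge1 : p(\mathbf x)=q(\mathbf x)\text{ for some integers }x_1,\ldots,x_k\ge1\}
\]
is undecidable. Put $\rho(N)=p(N,\ldots,N)+q(N,\ldots,N)$. This function is strictly increasing, and $|p(\mathbf x)-q(\mathbf x)|<\rho(N)$ for $\mathbf x\in\{1,\ldots,N\}^{k+1}$. Over the alphabet $\{0,\mathtt a,\mathtt b,\mathtt c,\$,\#\}$, define
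\begin{align*}
\mathrm{cell}(\mathbf x,z)&=\mathtt a\,0^{zp(\mathbf x)-1}\,\mathtt b\,0^{zq(\mathbf x)-1}\,\mathtt c,\\
\mathrm{row}(\mathbf x,N)&=\$\,0^{x_0}\prod_{z=1}^{\rho(N+1)}\mathrm{cell}(\mathbf x,z),\\
\mathrm{stage}(N)&=\#\prod_{x_0=1}^N\cdots\prod_{x_k=1}^N\mathrm{row}(\mathbf x,N),
\end{align*}
and let $\kappa=\mathrm{stage}(1)\,\mathrm{stage}(2)\cdots$.

\begin{lemma}\label{lem:kappa}
The word $\kappa$ is effectively profinitely ultimately periodic. Hence its MSO theory is decidable.
\end{lemma}
\begin{proof}
Let $\mu$ be a morphism into a finite monoid $\mathcal M$, and put $m=|\mathcal M|!$. For positive integers, write $y\sim_t y'$ if $y=y'$, or if $y,y'\ge t$ and $y\equiv y'\pmod t$. Call a computable function from tuples of positive integers to $\mathcal M$ \emph{tame} if we can compute $t$ such that its value depends only on the $\sim_t$-classes of its arguments.

The function $y\mapsto\mu(0^{y-1})$ is tame, because $c^{j+m}=c^j$ for all $c\in\mathcal M$ and $j\ge m$. Pointwise products of tame functions are tame. Since $\sim_t$ respects addition and multiplication, substituting non-zero polynomials over $\nat$ for the arguments preserves tameness.

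Finally, let $F(\mathbf x,i)$ be tame with parameter $t$, and put $G(\mathbf x,y)=\prod_{i=1}^yF(\mathbf x,i)$. Write $y=t-1+jt+r$ with $0\le r<t$, and omit $\mathbf x$ from the notation. For $j\ge0$,
\[
G(y)=F(1)\cdots F(t-1)\,\bigl(F(t)\cdots F(2t-1)\bigr)^j\,F(t)\cdots F(t+r-1).
\]
So $G$ is tame with parameter $2tm$. These closure properties show that $N\mapsto\mu(\mathrm{stage}(N))$ is tame, which is what the criterion of Carton and Thomas requires.
\end{proof}

Next we show that a long factor of a toric word reveals its approximate position on some circle. The argument is standard in the theory of almost automorphic systems.

\begin{lemma}\label{lem:read}
Let $\alpha\in\TO$ be aperiodic. There is an irrational $\vartheta$ such that for every $\epsilon>0$ there exists $R$ with
\[
\alpha[n,n+R)=\alpha[n',n'+R)\ \Longrightarrow\ \Vert(n-n')\vartheta\Vert<\epsilon.
\]
\end{lemma}
\begin{proof}
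Let $\alpha$ be generated by $\Gamma$ and open sets $S_a$. Put $G=\torus_\Gamma$, and replace each $S_a$ by $S_a\cap G$. The set
\[
H=\{h\in G : h\cl(S_a)\subseteq\cl(S_a)\text{ for all }a\}
\]
is a closed submonoid of a compact group, hence a subgroup. Since the sets $S_a$ are open in $G$ and disjoint, $\alpha(n)=a$ if and only if $\Gamma^n\in\cl(S_a)$. So $\alpha(n)$ depends only on the coset $\Gamma^nH$, and aperiodicity forces $G/H$ to be infinite. Its character group is then infinite and finitely generated. Hence $G$ has a character $\chi$ of infinite order that is trivial on $H$. Write $\chi(\Gamma)=e^{2\pi\im\vartheta}$. As the powers of $\Gamma$ are dense in $G$, the number $\vartheta$ is irrational.

Suppose that no $R$ works for some $\epsilon$. Taking limits along a sequence of counterexamples, we obtain $g,g'\in G$ with $\chi(g)\ne\chi(g')$, and an infinite word $x$, such that $\Gamma^ig$ and $\Gamma^ig'$ lie in $\cl(S_{x(i)})$ for all $i\ge0$. Put $h=g'g^{-1}$. If $\Gamma^ig\in S_a$, then $x(i)=a$, and so $h\Gamma^ig\in\cl(S_a)$. These points $\Gamma^ig$ are dense in $S_a$. Hence $h\in H$, which contradicts $\chi(h)\ne1$.
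\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
The MSO theory of $\kappa$ is decidable by Lemma~\ref{lem:kappa}. Choose $N_0$ such that the suffix of $\alpha$ starting at $N_0$ is in $\TO$, and apply Lemma~\ref{lem:read} to this suffix with $\epsilon=1/100$. We obtain an irrational $\vartheta$, a length $R$, and a map $\phi$ from words of length $R$ to $\rel/\intg$ such that
\[
\bigl\Vert\phi(\alpha[n,n+R))-(n-N_0)\vartheta\bigr\Vert<1/100\qquad\text{for }n\ge N_0.
\]
Abbreviate $\phi(\alpha[n,n+R))$ to $\phi_n$. Consider a cell of $\kappa$ whose letters $\mathtt a,\mathtt b,\mathtt c$ are at positions $A,B,C$. Call it \emph{balanced} if $\Vert2\phi_B-\phi_A-\phi_C\Vert\le1/8$. This is a fixed finite condition on three factors of $\alpha$, so it is first-order definable.

In $\mathrm{cell}(\mathbf x,z)$ we have $2B-A-C=z(p(\mathbf x)-q(\mathbf x))$. Provided that $A\ge N_0$, the cell is therefore
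\begin{itemize}
\item balanced if $p(\mathbf x)=q(\mathbf x)$, and
\item not balanced if $\Vert z(p(\mathbf x)-q(\mathbf x))\vartheta\Vert\ge1/4$.
\end{itemize}
For $e\ge1$, let $\psi_e$ say that all but finitely many stages contain a row that begins with $\$\,0^e\,\mathtt a$ and whose cells are all balanced. This is a first-order sentence, computable from $e$. If $e\in E$, then $\psi_e$ holds.

Suppose that $e\notin E$. Let $c$ be a large denominator of a convergent of $\vartheta$. Then $\Vert j\vartheta\Vert>1/(2c)$ for all $0<|j|<c$ \cite{khinchin}. Choose $N$ with $\rho(N)\le c<\rho(N+1)$, and consider any row of stage $N$ with $x_0=e$. The integer $j=p(\mathbf x)-q(\mathbf x)$ satisfies $0<|j|<c$, so $\delta=\Vert j\vartheta\Vert>1/(2c)$. The least $z\ge1$ with $z\delta\ge1/4$ satisfies $z\delta\le1/2$ and $z\le c$. Hence $\mathrm{cell}(\mathbf x,z)$ occurs in the row and is not balanced. As $c$ can be arbitrarily large, $\psi_e$ fails. Thus $\psi_e$ holds if and only if $e\in E$.
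\end{proof}

Ultimately periodic predicates are MSO-definable in $\langle\nat;<\rangle$. So a word in $\TO\cup\TSA$ can be added to \emph{every} predicate with a decidable MSO theory, keeping the theory decidable, if and only if it is ultimately periodic.

\section{Uniformly recurrent morphic words}\label{sec:recurrent}

The word $\beta$ of Theorem~\ref{thm:morphic} has arbitrarily long gaps, and its rotation number is algebraic. When the morphic word is uniformly recurrent and the rotation itself is algebraic, the two words are essentially independent.

\begin{theorem}\label{thm:recurrent}
Let $\beta$ be a uniformly recurrent morphic word, and let $\alpha_1,\ldots,\alpha_m\in\TSAQ$. Then the MSO theory of $\langle\nat;<,P_{\alpha_1},\ldots,P_{\alpha_m},P_\beta\rangle$ is decidable.
\end{theorem}

Let $\alpha=\alpha_1\times\cdots\times\alpha_m$. After removing a finite prefix from both words, we may assume that $\alpha$ is generated by an algebraic $\Gamma$ and open sets $S_a$ that are semialgebraic over $\rat$. Let $G$ be the identity component of $\torus_\Gamma$, and let $L$ be its index. The powers of $\Gamma^L$ are dense in $G$.

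Let $T$ be the shift map, and let $X$ be the closure of the orbit of $\beta$ under $T$. The system $(X,T)$ is minimal. If $Y\subseteq X$ is minimal for $T^L$, then so are $TY,\ldots,T^{L-1}Y$, and these sets cover $X$. Any two of them are equal or disjoint. Hence, for $0\le r<L$, the closure $X_r$ of $\{T^{r+Ln}\beta : n\in\nat\}$ is clopen in $X$ and minimal for $T^L$.

By a theorem of Durand \cite{durand}, $\beta$ is a letter-to-letter image of a fixed point of a primitive substitution. The frequencies of its factors are therefore sums of entries of normalised Perron eigenvectors of integer matrices \cite[Chapter 5]{queffelec}. They define a $T$-invariant probability measure $\nu$ on $X$ that gives every non-empty clopen set a positive algebraic measure.

\begin{lemma}\label{lem:minimal}
The map $(x,g)\mapsto(T^Lx,\Gamma^Lg)$ is minimal on $X_r\times G$.
\end{lemma}
\begin{proof}
Let $Y$ be a minimal subset. It projects onto $X_r$. Translating the second coordinate by an element of $G$ sends $Y$ to a minimal set, which is equal to $Y$ or disjoint from it. So the fibres of $Y$ over $X_r$ are cosets of the closed subgroup $H$ that stabilises $Y$.

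Suppose that $H\ne G$, and choose a non-trivial character $\chi$ of $G$ that is trivial on $H$. Setting $\phi(x)=\chi(g)$ for $(x,g)\in Y$ defines a continuous map $X_r\to\torus$ with $\phi(T^Lx)=\chi(\Gamma^L)\phi(x)$. Write $\chi(\Gamma^L)=e^{2\pi\im\omega}$. This number is algebraic, since $\chi$ is the restriction of a monomial. It is not a root of unity, since $G$ is connected and the powers of $\Gamma^L$ are dense in it. By the Gelfond--Schneider theorem \cite{waldschmidt}, $\omega$ is transcendental.

On the other hand, we can compare $\omega$ with frequencies by a well-known argument (see \cite{itza-ortiz}). As $X_r$ is compact and totally disconnected, $\phi=e^{2\pi\im\Phi}$ for a continuous real function $\Phi$. Then $\Phi\circ T^L-\Phi-\omega$ is continuous and integer-valued. Its integral over $X_r$ is $-\omega\,\nu(X_r)$, and is also an integer combination of measures of clopen sets. Hence $\omega$ is algebraic, a contradiction. So $H=G$ and $Y=X_r\times G$.
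\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recurrent}]
Let $u$ and $v$ be finite words of the same length. The word $v\times u$ occurs in $\alpha\times\beta$ at position $r+Ln$ exactly when $(T^{r+Ln}\beta,\Gamma^{Ln})$ lies in the open set
\[
\{x\in X_r : x\text{ begins with }u\}\times\{g\in G : \Gamma^{r+i}g\in S_{v(i)}\text{ for all }i<|v|\}.
\]
By Lemma~\ref{lem:minimal}, this happens with bounded gaps if the set is non-empty. Hence $\alpha\times\beta$ is uniformly recurrent.

The first of the two sets is non-empty if and only if $u$ occurs in $\beta$ at a position congruent to $r$ modulo $L$. This is an MSO property of a morphic word, so it is decidable. Non-emptiness of the second is a sentence about the real field with rational coefficients, so it is decidable by Tarski's theorem. Thus $\alpha\times\beta$ is a computable, uniformly recurrent word with a decidable set of factors, and Sem\"enov's theorem applies.
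\end{proof}

Removing uniform recurrence from Theorem~\ref{thm:recurrent} would have consequences in number theory. Let $\Gamma=e^{2\pi\im\theta}$ be algebraic and not a root of unity, with $0<\theta<1$. Let $\alpha(n)=1$ if $\Gamma^n$ has negative imaginary part, and $\alpha(n)=0$ otherwise. Then $\alpha(2^n)$ is the $(n+1)$st binary digit of $\theta$. A decision procedure for $\langle\nat;<,P_\alpha,2^\nat\rangle$ would therefore determine which blocks occur infinitely often in the binary expansion of $\theta$. A similar obstacle arises for $\sqrt2$ in \cite{arith}. The proof of Theorem~\ref{thm:morphic} does not reach this case either, since Lemma~\ref{lem:pisot} needs an algebraic rotation number.

\begin{op}
Are there a morphic word $\beta$ and a word $\alpha\in\TSAQ$ such that the MSO theory of $\langle\nat;<,P_\alpha,P_\beta\rangle$ is undecidable?
\end{op}

\end{document}
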